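\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\ii}{\mathrm i}
\newcommand{\rr}{\mathsf r}
\newcommand{\cc}{\mathsf c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Optimal rates for Hadamard self-similarity]{Multivariate Hadamard self-similarity:\\ sharp scale conditions and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
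In a Hadamard fractional Brownian motion (HfBm), the scaling exponent of a cross-spectrum may fall below the average of the two marginal exponents by an amount $\delta\ge0$. Wendt, Didier, Combrexelle and Abry proved that a wavelet estimator of the exponents is asymptotically normal, for continuous time data and a restricted range of scales. We determine the exact range of scales and treat discrete time data as well. We show that the minimax rate is $(n\rho^2)^{-\varpi/(1+2\varpi+2\delta)}$, where $n$ is the sample size, $\rho$ the correlation parameter and $\varpi$ the spectral regularity. This is a polynomial improvement whenever $\delta>0$. The rate is attained by an asymptotically normal estimator that uses no knowledge of $\rho$ or of the exponents. We also find the minimax rate for estimating $\delta$ and for testing fractal connectivity ($\delta=0$), over the whole range of $\rho$. It accelerates as $|\rho|\to1$, and reaches $(\log^2n/n)^{\varpi}$ for continuous time data.
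\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multivariate scale invariance}
A signal is scale invariant when its fluctuations over a wide range of time scales are governed by a power law. For an $m$-variate signal, one may ask for a power law in each entry of the wavelet covariance matrix. Entry $(p,q)$ at scale $a$ then behaves like a multiple of $a^{\alpha_{pq}}$, and the statistical task is to estimate the matrix $(\alpha_{pq})$.

\subsection{Fractal connectivity}
The Cauchy--Schwarz inequality forces
\begin{equation}\label{e:delta}
\delta_{pq}:=\frac{\alpha_{pp}+\alpha_{qq}}2-\alpha_{pq}\ge0 .
\end{equation}
The pair $(p,q)$ is called fractally connected when $\delta_{pq}=0$. Most multivariate long memory models impose this equality. Wendt, Didier, Combrexelle and Abry \cite{WDCA} introduced Hadamard fractional Brownian motion (HfBm) in order to dispense with it. When $\delta_{pq}>0$, the correlation of the two components at scale $a$ decays like $\rho_{pq}a^{-\delta_{pq}}$. The coarse scales, where the power law is most accurate, are then also those where it is hardest to see.

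\subsection{Estimation of the scaling exponents}
The main theorem of \cite{WDCA} concerns a wavelet log-regression estimator, computed at scales of order $a=a(n)$ from a continuous time path of length $n$. Suppose that all $\rho_{pq}$ are nonzero, that the exponents lie in $[2h_{\min},2h_{\max}]$, and that the spectral regularity $\varpi$ (their $\varpi_0$) satisfies $2h_{\max}<\varpi\le2(1+h_{\min})$. If
\begin{equation}\label{e:old}
\frac{a^{4(h_{\max}-h_{\min})+1}}n+\frac n{a^{1+2\varpi}}\to0,
\end{equation}
then the variables $\sqrt n\,a^{-\delta_{pq}-1/2}(\hat\alpha_{pq}-\alpha_{pq})$ are jointly asymptotically normal. Under \eqref{e:old}, the normalizing factor is $o(n^{(\varpi-\delta_{pq})/(1+2\varpi)})$. Discrete time data are left there as an open problem.

For a single component, the optimal rate $n^{-\varpi/(1+2\varpi)}$ is due to Giraitis, Robinson and Samarov \cite{GRS}, and wavelet regression attains it \cite{MRT}. The multivariate wavelet theory of Achard and Gannaz \cite{AG,G} assumes fractal connectivity. For $\delta_{pq}>0$, the closest other work is that of Sela and Hurvich \cite{SH}; see also \cite{K}. They prove that an averaged periodogram estimator is consistent if enough frequencies are used, and their simulations suggest that such a condition is necessary. They also obtain a central limit theorem for a Taylor approximation of the estimator. We know of no earlier minimax lower bound for cross-exponents with $\delta_{pq}>0$, or for tests of fractal connectivity.

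\subsection{Goals, contributions and outline}
Our goal is to find the best possible rates at every parameter value, for both continuous and discrete time data. The model is set up in Section~\ref{s:model}. Fix a pair $(p,q)$ and drop the indices.

First, we replace \eqref{e:old} with
\begin{equation}\label{e:new}
\frac{a^{1+2\delta}}{n\rho^2}+\frac{n\rho^2}{a^{1+2\delta+2\varpi}}\to0,
\end{equation}
and prove that both halves of this condition are necessary (Theorem~\ref{t:clt}). For discrete time data the original estimator can fail, and a simple correction repairs it.

Second, we construct an asymptotically normal estimator with a data-driven scale whose error is of order
\begin{equation}\label{e:rn}
r_n=(n\rho^2)^{-\varpi/(1+2\varpi+2\delta)},
\end{equation}
and prove that no estimator does better (Theorems~\ref{t:adapt} and~\ref{t:lower}). For instance, if $\varpi=2$ and $\delta=1$, the normalizing factor improves from $o(n^{1/5})$ to $n^{2/7}$. Confidence intervals follow (Section~\ref{s:ci}).

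Third, we determine the minimax rate for $\delta$ itself, and the separation rate for testing $\delta=0$ (Section~\ref{s:test}). Near $|\rho|=1$ these are much faster than \eqref{e:rn}, and we attain them with a different estimator. The upper and lower bounds match, including their logarithmic factors. The proofs are collected in the Appendix.

\section{Hadamard fractional Brownian motion}\label{s:model}

Fix $m\ge2$, $0<h_{\min}\le h_{\max}<1$, $\varpi>0$ and $L>0$.

\begin{definition}
The class $\HH$ consists of the centered Gaussian $\R^m$-valued processes $B$ with
\[
\E B(s)B(t)^*=\int_\R(e^{\ii sx}-1)(e^{-\ii tx}-1)f(x)\,dx,\qquad
f_{pq}(x)=\rho_{pq}\sigma_p\sigma_q|x|^{-1-\alpha_{pq}}g_{pq}(x).
\]
Here $f(x)$ is real, symmetric and positive semidefinite, $\sigma_q>0$, $\rho_{qq}=1$ and $|\rho_{pq}|\le1$. The exponents lie in $[2h_{\min},2h_{\max}]$ and satisfy \eqref{e:delta}. The functions $g_{pq}$ are even, are $C^2$ off the origin, and satisfy
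\begin{equation}\label{e:g}
|(g_{pq}-1)^{(l)}(x)|\le L\min(|x|,1)^{\varpi-l},\qquad x\ne0,\quad l=0,1,2 .
\end{equation}
\end{definition}

Every HfBm of \cite{WDCA} with $\rho_{qq}=1$ lies in such a class. Theorem~\ref{t:clt}$(i)$--$(ii)$ and Theorem~\ref{t:adapt} use only the boundedness of the $\rho_{pq}$, so they hold for any other normalization too. All our estimators are unchanged when the components are rescaled, so we take $\sigma_q=1$.

\begin{example}\label{ex}
Fix an even integer $k_0\ge\max(\varpi,4)$ and let $\chi(x)=(1-x^{k_0})\chi_0(x)$. Here $\chi_0:\R\to[0,1]$ is smooth, even, equal to $1$ near $0$ and supported in $[-1/2,1/2]$. Write
\[
\Lambda(x)=\diag\big(|x|^{-(1+\alpha_{11})/2},|x|^{-(1+\alpha_{22})/2}\big),\qquad
f[\cc]=\Lambda\begin{pmatrix}1&\cc\\ \cc&1\end{pmatrix}\Lambda .
\]
Then $f[\rho|x|^\delta\chi]$ defines a bivariate HfBm with prescribed $\rho\in[-1,1]$ and $\delta\ge0$. For $m>2$, append independent fractional Brownian motions. We assume throughout that $L\ge2$ is so large that $\chi$ satisfies \eqref{e:g} with $L/2$ in place of $L$.
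\end{example}

We consider two observation schemes:
\begin{itemize}
\item[(C)] the path $\{B(t)\}_{0\le t\le n}$, with any $\varpi>0$;
\item[(D)] the sample $B(0),B(1),\dots,B(n)$, with $\varpi\le2(1+h_{\min})$.
\end{itemize}
The bound in (D) is part of the definition of HfBm in \cite{WDCA}. Set $\iota=0$ under (C) and $\iota=1$ under (D). Every result below holds for both schemes.

Limits are taken as $n\to\infty$. Unless it is said to be fixed, \emph{the process may depend on $n$}, so that the results are uniform. The constants $c,C>0$, and those implicit in $O(\cdot)$ and $\asymp$, depend neither on $n$ nor on the process in $\HH$. When a pair $(p,q)$ is given, $\alpha,\rho,\delta$ stand for $\alpha_{pq},\rho_{pq},\delta_{pq}$. We put
\[
\rho_{pq}(a)=\rho_{pq}a^{-\delta_{pq}},\qquad \nu(a)=\nu_{pq}(a)=|\rho_{pq}(a)|\sqrt{n/a},\qquad \bar a=n/\log^2n .
\]
Thus \eqref{e:new} says that $\nu(a)\to\infty$ and $\nu(a)a^{-\varpi}\to0$.

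\section{Wavelet-based analysis of HfBm}\label{s:wav}

\subsection{Multivariate discrete wavelet transform}
Write $\hat\psi(x)=\int e^{-\ii tx}\psi(t)\,dt$. The following assumptions are in force throughout.

\smallskip\noindent{\sc Assumption (W1)}: $\varphi$ and $\psi$ are the real, bounded, compactly supported scaling function and wavelet of an orthonormal multiresolution analysis, and $\psi$ has at least two vanishing moments.

\smallskip\noindent{\sc Assumption (W2)}: $|\hat\psi(x)|\le C(1+|x|)^{-\beta}$ for some $\beta>\max(1,\varpi/2-h_{\min})$.

\smallskip\noindent{\sc Assumption (W3)}: under (D), $\hat\varphi$ has no zero in $[-\pi,\pi]$.

\smallskip
Daubechies wavelets of sufficiently high order qualify \cite{Dau}. In the range of $\varpi$ considered in \cite{WDCA}, (W2) only asks that $\beta>1$. For $j\ge1$, let
\[
D(j,k)=2^{-j}\int_\R\psi(2^{-j}t-k)B(t)\,dt .
\]
Under (D), $B(t)$ is replaced by $\sum_lB(l)\varphi(t-l)$, which gives the usual pyramid algorithm. For a suitable constant $k_1$, the coefficients with $k_1\le k\le n2^{-j}-k_1$ are observable. Let $n_j$ be their number.

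\subsection{Multivariate wavelet spectrum}\label{s:spec}
Summing over these $k$, define
\[
S(j)=\frac1{n_j}\sum_kD(j,k)D(j,k)^*,\qquad
T(j)=\begin{cases}S(j)&\text{under (C)},\\ 2S(j+1)-S(j)&\text{under (D)}.\end{cases}
\]
To first order, sampling adds a white noise to the process, and the difference in $T(j)$ removes it. Corrections for additive noise are familiar in univariate Fourier estimation \cite{SP,HMS}.

For $\alpha,\alpha'\in[0,2]$, let
\begin{gather*}
\kappa(\alpha)=(2^{1+\alpha}-1)^{\iota}\int_\R\frac{|\hat\psi(y)|^2}{|y|^{1+\alpha}}dy,\qquad
\Phi^{jj'}_\alpha(z)=\int_\R e^{\ii zy}\,\frac{\overline{\hat\psi(2^jy)}\hat\psi(2^{j'}y)}{|y|^{1+\alpha}}dy,\\
V_{jj'}(\alpha,\alpha')=2^{j\wedge j'}\sum_{z\in2^{j\wedge j'}\Z}\Phi^{jj'}_\alpha(z)\Phi^{jj'}_{\alpha'}(z).
\end{gather*}
We normalize each component by its own power law, as is done in \cite{G} for fractally connected processes:
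\[
Z_{pq}(j,l)=\sqrt{n2^{-j}}\;2^{-j(\alpha_{pp}+\alpha_{qq})/2}\{S_{pq}(j+l)-\E S_{pq}(j+l)\}.
\]
This removes any dependence on $h_{\max}-h_{\min}$. Below, $l\ge0$ ranges over a fixed finite set, and all octaves satisfy $2^j\le cn$.

\begin{proposition}\label{p:spec}
\begin{itemize}
\item[$(i)$] $\E T_{pq}(j)=\rho_{pq}\kappa(\alpha_{pq})2^{j\alpha_{pq}}\{1+O(2^{-j\varpi})\}$.
\item[$(ii)$] $|\Cov(Z_{pq}(j,l),Z_{p'q'}(j',l'))|\le C2^{-|j-j'|/2}$.
\item[$(iii)$] Let $j\to\infty$ and $n2^{-j}\to\infty$. Suppose that $\alpha_{pq}\to\alpha^0_{pq}$ and $\rho_{pq}(2^j)\to\rho^0_{pq}$ for all $p,q$. Then $(Z_{pq}(j,l))_{p,q,l}$ converges in law to a centered Gaussian array with covariances
\[
\rho^0_{pp'}\rho^0_{qq'}V_{ll'}(\alpha^0_{pp'},\alpha^0_{qq'})+\rho^0_{pq'}\rho^0_{qp'}V_{ll'}(\alpha^0_{pq'},\alpha^0_{qp'}).
\]
For finitely many such sequences $j$ whose mutual distances diverge, the convergence is joint and the limits are independent.
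\item[$(iv)$] The matrix $(V_{ll'}(\alpha,\alpha'))_{l,l'}$ is positive definite, and is continuous in $(\alpha,\alpha')\in[0,2]^2$.
\end{itemize}
\end{proposition}

\subsection{Estimation of the scaling exponents}\label{s:est}

\subsubsection{Definition of the estimators}
Fix weights $w_0,\dots,w_J$ with $\sum w_l=0$ and $\sum lw_l=1$, and let
\[
\hat\alpha_{pq}(j)=\sum_{l=0}^Jw_l\log_2|T_{pq}(j+l)| .
\]
Under (C), this is the estimator of \cite{WDCA}, apart from a bounded number of boundary coefficients which play no role in the proofs. We extend it to real $\tau\ge1$ by linear interpolation, and write $\hat\alpha_{pq}(\tau)=\sum_jw^\tau_j\log_2|T_{pq}(j)|$.

For a pair $(p,q)$ with $\rho\ne0$, define numbers $u_j$ by the identity of linear forms
\[
\sum_ju_jS(j)=\sum_j\frac{w_j^\tau\,T(j)}{\kappa(\alpha)2^{j\alpha}\log2},
\]
and set
\begin{equation}\label{e:s}
s_n^2(\tau)=\frac1{n\rho^2}\sum_{j,j'}u_ju_{j'}\{V_{jj'}(\alpha_{pp},\alpha_{qq})+\rho^2V_{jj'}(\alpha,\alpha)\}.
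\end{equation}

\subsubsection{Asymptotic distribution}

\begin{theorem}\label{t:clt}
Consider a pair $(p,q)$ with $\rho\ne0$, and scales $a=2^\tau$ with $a\to\infty$ and $n/a\to\infty$.
\begin{itemize}
\item[$(i)$] We have $s_n(\tau)\asymp1/\nu(a)$. If $\nu(a)\to\infty$, then, for deterministic $b_n=O(a^{-\varpi})$,
\[
\frac{\hat\alpha_{pq}(\tau)-\alpha-b_n}{s_n(\tau)}\xrightarrow{d}\mathcal N(0,1).
\]
In particular, $b_n$ can be omitted under \eqref{e:new}.
\item[$(ii)$] Fix a process with all $\rho_{pq}\ne0$. For each pair, let $j_{pq}=j_{pq}(n)$ be integers such that $2^{j_{pq}}$ satisfies \eqref{e:new} for that pair. Suppose that any two of these sequences have a constant difference or a diverging distance. Then
\[
\Big(\nu_{pq}(2^{j_{pq}})\{\hat\alpha_{pq}(j_{pq})-\alpha_{pq}\}\Big)_{p\le q}
\]
converges in law to a centered Gaussian vector.
\item[$(iii)$] Fix the parameters of the pair, and let $\tau$ be integer-valued. If $\nu(a)\not\to\infty$, then $\hat\alpha_{pq}(\tau)$ is inconsistent for every process with these parameters. If $\nu(a)\to\infty$ but $\nu(a)a^{-\varpi}\not\to0$, then $(\hat\alpha_{pq}(\tau)-\alpha)/s_n(\tau)$ fails to converge to $\mathcal N(0,1)$ for some fixed process in $\HH$ with these parameters.
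\end{itemize}
\end{theorem}

\begin{remark}
Since $\delta_{pq}\le2(h_{\max}-h_{\min})$, condition \eqref{e:old} implies \eqref{e:new} for every pair of a fixed process. Hence $(ii)$, with a common octave, contains the theorem of \cite{WDCA}. The bias estimate behind the second half of \eqref{e:new} is implicit in their proof. The first assertion of $(iii)$ establishes, for wavelet regression, the kind of necessity suggested by the simulations in \cite{SH}.
\end{remark}

\begin{remark}
Under (D), one cannot use $S$ in place of $T$. For a sampled fractional Brownian motion with $\alpha<1$, formula \eqref{e:ES} below shows that $\E S(j)$ is proportional to $2^{j\alpha}\{1+A'2^{-j(1+\alpha)}+O(2^{-2j})\}$ with $A'>0$. This aliasing exponent is noted in \cite{MRT}. Take $\varpi=2$, $h_{\min}=h_{\max}$, $(w_0,w_1)=(-1,1)$ and $a\asymp n^\theta$ with $1/5<\theta<1/(3+2\alpha)$. Then \eqref{e:old} holds, but the normalized bias of the uncorrected estimator diverges.
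\end{remark}

\subsubsection{Choice of the scale}
The best scale depends on $\rho$ and $\delta$, which we estimate in a pilot step. Let $\tilde\jmath$ be the largest $j\ge1$ such that
\[
2^j\le\sqrt n\qquad\text{and}\qquad nT_{pq}(j)^2\ge2^{3j}|T_{pp}(j)T_{qq}(j)|,
\]
with $\tilde\jmath=1$ if there is none. Let $\tilde\alpha_{pp},\tilde\alpha_{qq},\tilde\alpha_{pq}$ be the estimates at octave $\tilde\jmath$, clipped to $[0,2]$. Let $\tilde\delta$ be the positive part of the resulting value of \eqref{e:delta}. For the same three entries put $U_{\cdot\cdot}=T_{\cdot\cdot}(\tilde\jmath)2^{-\tilde\jmath\tilde\alpha_{\cdot\cdot}}/\kappa(\tilde\alpha_{\cdot\cdot})$, and let $\tilde\rho=U_{pq}/|U_{pp}U_{qq}|^{1/2}$. Given $\gamma_n\ge0$, set
\[
\hat\tau=\gamma_n+\frac{\log_2(n\tilde\rho^2)}{1+2\varpi+2\tilde\delta}\quad\text{(clipped to $[1,\log_2\bar a]$)},\qquad
\hat\alpha^\star_{pq}=\hat\alpha_{pq}(\hat\tau).
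\]
Finally, let $\hat s$ be $s_n(\hat\tau)$ with the pilot estimates substituted in \eqref{e:s}.

\begin{theorem}\label{t:adapt}
Suppose that $n\rho^2\to\infty$ and $\gamma_n=o(\log(n\rho^2))$. Then, for deterministic $\mu_n=O(2^{-\gamma_n/2})$,
\[
\frac{\hat\alpha^\star_{pq}-\alpha}{\hat s}-\mu_n\xrightarrow{d}\mathcal N(0,1),
\]
and $\hat s\asymp2^{\gamma_n(\delta+1/2)}r_n$ with probability tending to one. In particular, $\gamma_n=0$ gives $\hat\alpha^\star_{pq}-\alpha=O_P(r_n)$.
\end{theorem}

\subsubsection{Optimality}
The rate $r_n$ cannot be improved, even locally. Call a sequence of parameter values $(\alpha_{pp},\alpha_{qq},\alpha_{pq},\rho)$ \emph{regular} if $\delta\ge0$, $|\rho|\le1$, $n\rho^2\to\infty$, and the exponents stay in a compact subset of $(2h_{\min},2h_{\max}]$. We write $d_{\rm TV}$ for the total variation distance between the laws of the observations.

\begin{theorem}\label{t:lower}
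For every regular sequence and every $\zeta>0$ there is $c_\zeta>0$ with the following property. For large $n$, the class $\HH$ contains two processes with $d_{\rm TV}\le\zeta$ whose exponents $\alpha_{pq}$ differ by at least $c_\zeta r_n$. Their exponents are within $r_n$ of the given ones, and their correlation parameters are $\rho(1+o(1))$.

Consequently, under one of these two processes, any estimator of $\alpha_{pq}$ errs by at least $c_\zeta r_n/2$ with probability at least $(1-\zeta)/2$.
\end{theorem}

\section{Confidence intervals}\label{s:ci}

The variance \eqref{e:s} includes all correlations within and between scales. Theorem~\ref{t:adapt} justifies plugging in estimates of all its parameters, including $\delta$. With $z_u$ denoting the standard normal $u$-quantile, it immediately gives the following.

\begin{corollary}
If $n\rho^2\to\infty$, $\gamma_n\to\infty$ and $\gamma_n=o(\log(n\rho^2))$, then the interval $\hat\alpha^\star_{pq}\pm z_{1-\mathsf s/2}\,\hat s$ covers $\alpha_{pq}$ with probability tending to $1-\mathsf s$.
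\end{corollary}

The length of this interval exceeds the optimal order $r_n$ by a factor that may grow arbitrarily slowly.

\section{Statistical test for fractal connectivity}\label{s:test}

\subsection{The optimal rate}
Take $(p,q)=(1,2)$ and let $\alpha_-=\min(\alpha_{11},\alpha_{22})$. For $\rho\ne0$, define
\begin{gather}
R_-(a)=a^{-\varpi}+\iota\,a^{-1-\alpha_-}\sqrt{a/n},\qquad
R_+(a)=\big(|\rho(a)|^{-1}-|\rho(a)|\big)\sqrt{a/n},\notag\\
\eps_n=\eps_n(\rho,\delta)=\min_{1\le a\le\bar a}\{R_-(a)+R_+(a)\}.\label{e:eps}
\end{gather}
We shall prove that $\eps_n$ is the minimax rate for $\delta$. The factor $(\rho^{-1}-\rho)^2$ already appears in the first order variance approximation of \cite[Section 4]{WDCA}.

Suppose that $n\rho^2\to\infty$. If $|\rho|$ stays away from $1$, or $\delta$ stays away from $0$, then $\eps_n\asymp r_n$. For $\delta=0$, balancing each term of $R_-$ against $R_+$ gives
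\begin{equation}\label{e:sep}
\begin{split}
\eps_n(\rho,0)\asymp{}&\Big(\frac{(1-\rho^2)^2}{n\rho^2}\Big)^{\frac\varpi{1+2\varpi}}+\Big(\frac{\log^2n}n\Big)^{\varpi}\\
&+\iota\bigg\{\frac{(1-\rho^2)^{\frac{1+2\alpha_-}{2+2\alpha_-}}}{\sqrt n}+\frac{(\log n)^{1+2\alpha_-}}{n^{1+\alpha_-}}\bigg\}.
\end{split}
\end{equation}
Sampling, which does not affect the rate for $\alpha_{12}$, can therefore cost a power of $n$ in the rate for $\delta$. The logarithmic terms rely on the model constraint $|\rho|\le1$.

\subsection{Procedure}
If $\alpha_{11}\ne\alpha_{22}$, the ordinary wavelet correlation stays away from $\pm1$ even when $|\rho|=1$ and $\delta=0$. We therefore apply to one component a fractional derivative whose order is chosen from the data. A related balancing device gives fast rates in unbalanced cointegration \cite{H}, and fractionally differentiated band-limited wavelets are used in \cite{MST}.

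Let $\Psi(x)=\exp\{-(|x|-1/2)^{-2}-(1-|x|)^{-2}\}$ for $1/2<|x|<1$, and $\Psi(x)=0$ otherwise. For $|\vartheta|\le1$, define $\psi_\vartheta$ by $\hat\psi_\vartheta(x)=|x|^\vartheta\Psi(x)$. For dyadic $a\ge1$ and integers $k\in[n/(3a),2n/(3a)]$, put
\[
X_k=\frac1a\int_0^n\psi_\vartheta(t/a-k)B_1(t)\,dt,\qquad Y_k=\frac1a\int_0^n\psi_0(t/a-k)B_2(t)\,dt .
\]
Under (D), the integrals are replaced by sums over $t=0,\dots,n$. Let
\[
\hat\rr(a,\vartheta)=\sum_kX_kY_k\Big/\Big(\sum_kX_k^2\sum_kY_k^2\Big)^{1/2}.
\]
Compute $\hat\alpha^\star_{11},\hat\alpha^\star_{22},\hat\alpha^\star_{12}$ with $\gamma_n=0$ and clip them to $[0,2]$. Let $\hat R_-$ be $R_-$ with $\min(\hat\alpha^\star_{11},\hat\alpha^\star_{22})$ in place of $\alpha_-$.

Call $(a,\vartheta)$ \emph{admissible} if $a\le\bar a$ and $|\hat\rr(a,\vartheta)|\sqrt{n/a}\ge(\log a)^{3/4}$. Pairs with $a=1$ are always admissible. Let $(\hat a,\hat\vartheta)$ be a measurable minimizer, among admissible pairs, of
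\[
\hat R(a,\vartheta)=\hat R_-(a)+\big(|\hat\rr(a,\vartheta)|^{-1}-|\hat\rr(a,\vartheta)|\big)\sqrt{a/n},
\]
and let $\hat\eps$ be the minimum. To cancel aliasing, define weights by
\[
\sum_{l=0}^4\hat w_lz^l=(z-1)\prod_{1\le p\le q\le2}\frac{z-\hat z_{pq}}{1-\hat z_{pq}},\qquad \hat z_{pq}=2^{-1-\hat\alpha^\star_{pq}} .
\]
The estimator is
\[
\hat\delta^\star=-\sum_{l=0}^4\hat w_l\log_2|\hat\rr(2^l\hat a,\hat\vartheta)|\qquad\text{(clipped to $[0,2]$)}.
\]

\subsection{Performance of the estimator and of the test}

\begin{theorem}\label{t:delta}
\begin{itemize}
\item[$(i)$] If $n\rho^2\to\infty$, then $\hat\delta^\star-\delta=O_P(\eps_n)$, and $\hat\eps\asymp\eps_n$ with probability tending to one.
\item[$(ii)$] For every $\mathsf s\in(0,1)$ there is a constant $K$ such that
\[
\limsup_{n\to\infty}\ \sup_{\HH}\ P\big(|\hat\delta^\star-\delta|>K\hat\eps\big)\le\mathsf s .
\]
\end{itemize}
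\end{theorem}

Part $(ii)$ places no condition on $\rho$, which may even vanish.

\begin{theorem}\label{t:lowerdelta}
For every regular sequence and every $\zeta>0$ there is $c_\zeta>0$ with the following property. For large $n$, the class $\HH$ contains two processes with $d_{\rm TV}\le\zeta$, with the given diagonal exponents, and with respective parameters $(\rho,\delta+\eps)$ and $(\rho',\delta)$, where
\[
c_\zeta\eps_n\le\eps\le\eps_n,\qquad \rho'/\rho\to1 .
\]
At both parameter values, the rate \eqref{e:eps} is of order $\eps_n(\rho,\delta)$.
\end{theorem}

\begin{corollary}\label{c:test}
The test that rejects $H_0:\delta=0$ when $\hat\delta^\star>K\hat\eps$ has asymptotic level at most $\mathsf s$, uniformly over the null hypothesis. Its power tends to one whenever $\delta/\eps_n(\rho,0)\to\infty$.

Conversely, take a regular sequence with $\delta=0$, and $\zeta>0$. There are alternatives with the same $\rho$ and diagonal exponents, and with $\delta\ge c_\zeta\eps_n(\rho,0)$, against which every test of uniform asymptotic level $\mathsf s$ has asymptotic power at most $\mathsf s+\zeta$. Thus \eqref{e:sep} is the minimax separation rate.
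\end{corollary}

\section{Conclusion}

Condition \eqref{e:new} is the exact range of scales for the central limit theorem of the wavelet estimator of HfBm. The minimax rates are \eqref{e:rn} for the scaling exponents and \eqref{e:eps} for the connectivity parameter. Both are attained from continuous or discrete time data, with no knowledge of $\rho$ or of the exponents.

Some questions are not settled here. As in \cite{WDCA}, the choice of scale uses the regularity $\varpi$. The rates are sharp up to constants, which we have not identified. The threshold $K$ depends on $\HH$ and is not computed, and we have not derived a limit law for $\hat\delta^\star$.

\begin{thebibliography}{99}
\bibitem{AG} S.~Achard and I.~Gannaz, Multivariate wavelet Whittle estimation in long-range dependence, \emph{J. Time Ser. Anal.} 37 (2016), 476--512.
\bibitem{Dau} I.~Daubechies, \emph{Ten Lectures on Wavelets}, SIAM, 1992.
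\bibitem{G} I.~Gannaz, Asymptotic normality of wavelet covariances and multivariate wavelet Whittle estimators, \emph{Stochastic Process. Appl.} 155 (2023); arXiv:2012.09436.
\bibitem{GRS} L.~Giraitis, P.~M.~Robinson and A.~Samarov, Rate optimal semiparametric estimation of the memory parameter of the Gaussian time series with long-range dependence, \emph{J. Time Ser. Anal.} 18 (1997), 49--60.
\bibitem{H} J.~Hualde, Estimation of long-run parameters in unbalanced cointegration, \emph{J. Econometrics} 178 (2014), 761--778.
\bibitem{HMS} C.~M.~Hurvich, E.~Moulines and P.~Soulier, Estimating long memory in volatility, \emph{Econometrica} 73 (2005), 1283--1328.
\bibitem{K} L.~Kristoufek, Fractal approach towards power-law coherency to measure cross-correlations between time series, arXiv:1608.06781.
\bibitem{MST} Y.~Meyer, F.~Sellan and M.~S.~Taqqu, Wavelets, generalized white noise and fractional integration: the synthesis of fractional Brownian motion, \emph{J. Fourier Anal. Appl.} 5 (1999), 465--494.
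\bibitem{MRT} E.~Moulines, F.~Roueff and M.~S.~Taqqu, On the spectral density of the wavelet coefficients of long-memory time series with application to the log-regression estimation of the memory parameter, \emph{J. Time Ser. Anal.} 28 (2007), 155--187.
\bibitem{SH} R.~J.~Sela and C.~M.~Hurvich, The averaged periodogram estimator for a power law in coherency, \emph{J. Time Ser. Anal.} 33 (2012), 340--363.
\bibitem{SP} Y.~Sun and P.~C.~B.~Phillips, Nonlinear log-periodogram regression for perturbed fractional processes, \emph{J. Econometrics} 115 (2003), 355--389.
\bibitem{WDCA} H.~Wendt, G.~Didier, S.~Combrexelle and P.~Abry, Multivariate Hadamard self-similarity: testing fractal connectivity, \emph{Physica D} 356--357 (2017), 1--36; arXiv:1701.04366.
\end{thebibliography}

\appendix
\bigskip\noindent\textbf{Appendix: proofs}\medskip

Appendices~\ref{a:spec}--\ref{a:delta} contain the limit theorems and upper bounds, and Appendix~\ref{a:low} the lower bounds. We repeatedly use three standard facts.
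\begin{itemize}
\item A stationary sequence with a bounded spectral density has covariance matrices of bounded operator norm.
\item The norm of a positive semidefinite block matrix is at most the sum of the norms of its diagonal blocks.
\item For centered, jointly Gaussian vectors with cross-covariance matrices $\Gamma_{\cdot\cdot}$, the Isserlis formula gives
\begin{equation}\label{e:iss}
\Cov(X^*Y,X'^*Y')=\tr(\Gamma_{XX'}\Gamma_{YY'}^*)+\tr(\Gamma_{XY'}\Gamma_{YX'}^*).
\end{equation}
\end{itemize}

\section{Section \ref{s:spec}}\label{a:spec}

We first describe the effect of sampling. For an entry $(p,q)$ and $|x|\le\pi$, let
\[
G^\circ(x)=g(x)+\iota|x|^{1+\alpha}\Pi(x),\qquad \Pi(x)=\sum_{l\ne0}|x+2\pi l|^{-1-\alpha}g(x+2\pi l).
\]
Under (D), $\rho|x|^{-1-\alpha}G^\circ(x)$ is the $2\pi$-periodization of $f_{pq}$. By \eqref{e:g}, $\Pi$ is even and has two bounded derivatives, so $\Pi(x)=\Pi(0)+O(x^2)$. Put $A=\iota\Pi(0)$ if $\varpi>1+\alpha$, and $A=0$ otherwise. Since $\varpi\le2+\alpha$ under (D),
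\begin{equation}\label{e:G}
G^\circ(x)=1+A|x|^{1+\alpha}+O(|x|^\varpi).
\end{equation}

Let $G=g$ under (C), and $G=1_{[-\pi,\pi]}|\hat\varphi|^{-2}G^\circ$ under (D). The function $2^{-j}\psi(2^{-j}\cdot)$ is a finite combination of integer translates of $\varphi$. Hence the discrete wavelet filter at octave $j$ has transfer function $\hat\psi(2^jx)/\hat\varphi(x)$ on $[-\pi,\pi]$. In both schemes, therefore,
\begin{equation}\label{e:cov}
\E D_p(j,k)D_q(j',k')=\rho\int_\R e^{\ii(2^jk-2^{j'}k')x}\,\overline{\hat\psi(2^jx)}\hat\psi(2^{j'}x)\,|x|^{-1-\alpha}G(x)\,dx .
\end{equation}
The identity $|\hat\varphi(x/2)|^2=|\hat\varphi(x)|^2+|\hat\psi(x)|^2$ and (W1) give $|\hat\varphi(x)|^2=1+O(x^4)$, and $\varpi<4$ under (D). It follows that $|G|\le C$ and that $G$ satisfies \eqref{e:G} on all of $\R$. For $|x|>\pi$, this uses the fact that $\varpi>1+\alpha$ whenever $A\neq0$.

\begin{proof}[Proof of Proposition~\ref{p:spec}]
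$(i)$ Insert \eqref{e:G} in \eqref{e:cov}. By (W1)--(W2), $\int|\hat\psi(y)|^2|y|^{\varpi-1-\alpha}dy\le C$. Thus
\begin{equation}\label{e:ES}
\E S_{pq}(j)=\rho\Big\{2^{j\alpha}\int_\R\frac{|\hat\psi(y)|^2}{|y|^{1+\alpha}}dy+2\pi A2^{-j}+O(2^{j(\alpha-\varpi)})\Big\}.
\end{equation}
The middle term is zero under (C), and it cancels in $T(j)$ under (D).

$(ii)$ The stationary sequence $(2^{-j\alpha_{qq}/2}D_q(j,k))_k$ has spectral density at most
\[
C\sum_l|\hat\psi(y+2\pi l)|^2|y+2\pi l|^{-1-\alpha_{qq}}\le C .
\]
So any fixed number of these sequences has a joint covariance matrix of bounded norm. For $j'\ge j$, the cross-covariance blocks have rank at most $n_{j'}$. By \eqref{e:iss}, the covariance in $(ii)$ is at most $Cn_{j'}/\sqrt{n_jn_{j'}}$ in absolute value, as claimed.

$(iii)$ Let $a=2^j$. By \eqref{e:cov},
\[
a^{-(\alpha_{pp}+\alpha_{p'p'})/2}\,\E D_p(j+l,k)D_{p'}(j+l',k')=\rho_{pp'}(a)\,\Phi_n(2^lk-2^{l'}k'),
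\]
where $\Phi_n$ is $\Phi^{ll'}_{\alpha_{pp'}}$ with the factor $G_{pp'}(y/a)$ inserted in the integral. The integrand is dominated by $C(1+|y|)^{-2\beta}$, so its periodization converges boundedly. By Parseval's identity, $\Phi_n\to\Phi^{ll'}_{\alpha^0_{pp'}}$ in $\ell^2(\Z)$.

The number of pairs $(k,k')$ with $2^lk-2^{l'}k'=z$ is at most $Cn/a$. It vanishes unless $z\in2^{l\wedge l'}\Z$, and for each fixed such $z$ it is asymptotic to $2^{-(l\vee l')}n/a$. With \eqref{e:iss}, this gives the stated limits of the covariances. Covariances between octaves whose distance diverges tend to zero by $(ii)$.

Any fixed linear combination of the variables $Z$ is a centered quadratic form in the normalized coefficients of part $(ii)$. Its matrix has norm $O(\max\sqrt{2^j/n})=o(1)$, and the coefficients have a covariance matrix of bounded norm. It is therefore distributed as $\sum_i\lambda_i(N_i^2-1)$, with independent standard normal $N_i$ and $\max|\lambda_i|\to0$. Its variance converges, so Lyapunov's theorem and the Cram\'er--Wold device apply.

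$(iv)$ Continuity follows from the same $\ell^2$ argument. Let $\Gamma_\alpha$ be the matrix with entries $\Phi_\alpha^{ll'}(2^lk-2^{l'}k')$, indexed by the pairs $(l,k)$ with $1\le k\le N2^{-l}$. For a real vector $\theta$, set $v(y)=\sum\theta_{lk}e^{-\ii2^lky}\hat\psi(2^ly)$. Orthonormality gives $\int|v|^2\ge c|\theta|^2$, and (W2) gives $\int_{|y|>R}|v|^2\le CR^{1-2\beta}|\theta|^2$. Choosing $R$ large, we get
\[
\theta^*\Gamma_\alpha\theta=\int|v(y)|^2|y|^{-1-\alpha}dy\ge c|\theta|^2 .
\]
Let $U$ be diagonal, with entry $2^lu_l$ at $(l,k)$. Then
\[
\sum_{l,l'}u_lu_{l'}V_{ll'}(\alpha,\alpha')=\lim_{N\to\infty}N^{-1}\tr(U\Gamma_\alpha U\Gamma_{\alpha'})\ge c\lim_{N\to\infty}N^{-1}\tr U^2\ge c|u|^2 .\qedhere
\]
\end{proof}

\section{Section \ref{s:est}: limit theorems}\label{a:est}

\begin{proof}[Proof of Theorem~\ref{t:clt}]
$(i)$, $(ii)$ Let $j=\lfloor\tau\rfloor$ and $\bar u_l=2^{j\alpha}u_{j+l}$. The vector $\bar u$ is a continuous, nowhere vanishing function of $(\tau-j,\alpha)\in[0,1]\times[0,2]$. A change of variable shows that $V_{j+l,j+l'}(\alpha,\alpha')=2^{j(1+\alpha+\alpha')}V_{ll'}(\alpha,\alpha')$. Hence
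\begin{equation}\label{e:scal}
\nu(2^j)^2s_n^2(\tau)=\sum_{l,l'}\bar u_l\bar u_{l'}\{V_{ll'}(\alpha_{pp},\alpha_{qq})+\rho(2^j)^2V_{ll'}(\alpha,\alpha)\}\asymp1
\end{equation}
by Proposition~\ref{p:spec}$(iv)$.

Put $b_n=\sum_{j'}w_{j'}^\tau\log_2|\E T_{pq}(j')|-\alpha$. By Proposition~\ref{p:spec}$(i)$--$(ii)$, we have $b_n=O(a^{-\varpi})$, and $T_{pq}/\E T_{pq}-1=O_P(1/\nu(a))$ at the octaves involved. Expanding the logarithm gives
\[
\nu(2^j)\{\hat\alpha_{pq}(\tau)-\alpha-b_n\}=\operatorname{sign}(\rho)\sum_l\bar u_lZ_{pq}(j,l)+o_P(1).
\]
Every subsequence has a further subsequence along which $\tau-j$, the exponents and the numbers $\rho_{\cdot\cdot}(2^j)$ converge. Proposition~\ref{p:spec}$(iii)$ and \eqref{e:scal} then give $(i)$. The same expansion, applied to all pairs, gives $(ii)$.

$(iii)$ Suppose that $\nu(a)$ has a finite limit along a subsequence. By Proposition~\ref{p:spec}, the vector
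\[
\sqrt{n/a}\;a^{-(\alpha_{pp}+\alpha_{qq})/2}\big(T_{pq}(j+l)\big)_{0\le l\le J}
\]
converges along it to a Gaussian vector $(N_l)$ with nonsingular covariance. Since $\sum w_l=0$, the estimator converges in law to $\sum w_l\log_2|N_l|$. This variable has no atoms, so the estimator is inconsistent.

For the second assertion, choose $z=\varpi+\ii t$ such that $H:=\kappa(\alpha-z)\sum_lw_l2^{-lz}\ne0$. This is possible because the integral in $\kappa(\alpha-z)$ is nonzero for small $t$, while the other factors have isolated zeros. In Example~\ref{ex}, take
\[
g_{pq}^\phi(x)=\chi(x)\big\{1-c|x|^\varpi\big(1+\cos(t\log|x|+\phi)\big)\big\},\qquad \phi\in\{0,\tfrac\pi2,\pi,\tfrac{3\pi}2\},
\]
with independent components if $p=q$. For small $c$, these four processes belong to $\HH$. The difference $G^{\phi+\pi}-G^\phi$ is $O(|x|^\varpi)$ everywhere, and equals $2c\operatorname{Re}(e^{\ii\phi}|x|^z)+o(|x|^\varpi)$ at the origin. By \eqref{e:cov} and dominated convergence,
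\[
b_n^{\phi+\pi}-b_n^\phi=\frac{2c}{\kappa(\alpha)\log2}\operatorname{Re}(e^{\ii\phi}a^{-z}H)+o(a^{-\varpi}),\qquad\phi=0,\tfrac\pi2 .
\]
Thus $\max_\phi|b_n^\phi|\ge c'a^{-\varpi}$ for large $n$. For at least one $\phi$ we get $\nu(a)b_n^\phi\not\to0$, and the claim follows from $(i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:adapt}]
Let $N=n\rho^2$ and $a_1=N^{1/(3+2\delta)}$, so that $\nu(a)/a=(a_1/a)^{3/2+\delta}$. By Chebyshev's inequality, with probability tending to one,
\[
|Z_{\cdot\cdot}(j,l)|\le2^{j/4}\qquad\text{for $l=0,1$ and all $j$ with }\sqrt{a_1}\le2^j\le\sqrt n .
\]
On this event the diagonal entries of $T(j)$ are asymptotic to their means, uniformly in these $j$. Therefore
\[
c\nu(2^j)-C2^{j/4}\le\frac{\sqrt{n2^{-j}}\,|T_{pq}(j)|}{|T_{pp}(j)T_{qq}(j)|^{1/2}}\le C\nu(2^j)+C2^{j/4}.
\]
The pilot rule compares the middle term with $2^j$. It follows that $2^{\tilde\jmath}\asymp a_1$, so $\tilde\jmath$ lies in a deterministic set of bounded size.

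On that set, the three entries of $T$ equal the leading terms in Proposition~\ref{p:spec}$(i)$ up to a factor $1+O_P(a_1^{-1}+a_1^{-\varpi})$. Hence the pilot exponents have errors $O_P(N^{-c})$. Since $\tilde\jmath=O(\log N)$, we also have $\tilde\rho/\rho\to1$ in probability. Consequently
\[
\hat\tau-\tau_n\xrightarrow{P}0,\qquad\text{where}\quad \tau_n=\gamma_n+\frac{\log_2N}{1+2\varpi+2\delta}.
\]

Now $\nu(2^{\tau_n})=2^{-\gamma_n(\delta+1/2)}/r_n\to\infty$. So Theorem~\ref{t:clt}$(i)$ applies at $\tau_n$, with $\mu_n:=b_n/s_n(\tau_n)=O(2^{-\gamma_n/2})$. It also shows that $\hat\alpha_{pq}(j)-\alpha=O_P(s_n(\tau_n))$ at the integers $j$ within distance $2$ of $\tau_n$. Since $\hat\alpha_{pq}(\cdot)$ is piecewise linear,
\[
\hat\alpha_{pq}(\hat\tau)-\hat\alpha_{pq}(\tau_n)=o_P(s_n(\tau_n)).
\]
Finally, $s_n$ is continuous, and \eqref{e:scal} shows that $\log s_n(\tau)$ is uniformly continuous in $\tau$, uniformly in $n$ and the parameters. Since $\tau_n=O(\log N)$, the same formula shows that substituting the pilot estimates changes $\log s_n(\tau)$ by $o_P(1)$, uniformly for $|\tau-\tau_n|\le1$. Thus $\hat s/s_n(\tau_n)\to1$ in probability, and Slutsky's theorem completes the proof.
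\end{proof}

\section{Section \ref{s:test}: upper bounds}\label{a:delta}

Put $\vartheta_0=(\alpha_{11}-\alpha_{22})/2$ and
\[
\xi_a=a^{-\varpi}+\iota a^{-1-\alpha_-},\qquad \lambda=\lambda(a,\vartheta)=1-|\rho(a)|+\xi_a+(\vartheta-\vartheta_0)^2 .
\]
Note that $\lambda\le C$. Since $|\rho|\le1$, we have for $a\ge2$
\begin{equation}\label{e:elem}
|\rho(a)|a^{-1-\alpha_{12}}\le a^{-1-\alpha_-},\qquad 1-2^{-\delta}\le1-|\rho(a)| .
\end{equation}

\begin{lemma}\label{l:corr}
There is a constant $a_{\min}$ such that the following holds uniformly over $\HH$, for dyadic $a\in[a_{\min},16\bar a]$ and $|\vartheta|\le1$. There are deterministic numbers
\begin{equation}\label{e:r}
\rr(a,\vartheta)=\rho(a)\,\mathsf k(\vartheta)\exp\Big\{\iota\sum_{p\le q}b_{pq}(\vartheta)a^{-1-\alpha_{pq}}+O(a^{-\varpi})\Big\},
\end{equation}
with $\mathsf k\asymp1$ and $|b_{pq}|\le C$, and random variables $Z_a\ge0$ with $\E Z_a^2\le C$. With probability tending to one, simultaneously for all such $(a,\vartheta)$,
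\begin{equation}\label{e:rhat}
|\hat\rr-\rr|\le Z_a\lambda\sqrt{a/n},\qquad 1-|\hat\rr|+\xi_a\asymp\lambda .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\rho\ge0$. At first, extend the integrals or sums defining $X_k,Y_k$ to the whole line. Put
\[
\mathsf x_k(\vartheta)=a^{-\alpha_{11}/2}X_k,\quad \mathsf y_k=a^{-\alpha_{22}/2}Y_k,\quad d=\vartheta-\vartheta_0,\quad W(y)=\Psi(y)^2|y|^{-1-\alpha_{22}} .
\]
The stationary sequence $(\mathsf x(\vartheta),\mathsf y)$ has spectral density
\[
W(y)\begin{pmatrix}|y|^{2d}G^\circ_{11}(y/a)&\rho(a)|y|^{d+\delta}G^\circ_{12}(y/a)\\ \rho(a)|y|^{d+\delta}G^\circ_{12}(y/a)&G^\circ_{22}(y/a)\end{pmatrix}.
\]
Under (D), this follows from Poisson summation.

Let $\rr$ be the correlation of $\mathsf x_0(\vartheta)$ and $\mathsf y_0$. Then \eqref{e:G} gives \eqref{e:r}, with
\[
\mathsf k(\vartheta)=\int W|y|^{d+\delta}\Big/\Big(\int W|y|^{2d}\int W\Big)^{1/2}.
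\]
Squares of aliasing terms are absorbed in the remainder, because $\varpi\le2+2\alpha_{pq}$ under (D). We have $|y|\le1$ on the support of $W$, and the variance of $|y|^d$ under the density $W/\int W$ is at least $cd^2$. Hence $\mathsf k\le1-cd^2$. By \eqref{e:elem}, $|\rr-\rho(a)\mathsf k|\le C\xi_a$. Therefore
\begin{equation}\label{e:lam}
\lambda\le C(1-\rr+\xi_a).
\end{equation}

Next, let
\[
\mathsf z=\frac{\mathsf x(\vartheta_0)-\mathsf y}{\sqrt{\lambda(a,\vartheta_0)}},\qquad \mathsf v(\vartheta)=\frac{\mathsf x(\vartheta)-\mathsf x(\vartheta_0)}d,
\]
where $\mathsf v(\vartheta_0)$ is defined by continuity. By \eqref{e:G} and \eqref{e:elem}, the spectral density of $\mathsf x(\vartheta_0)-\mathsf y$ is
\[
W(y)\{2-2\rho(a)|y|^\delta+O(\xi_a)\}\le C\lambda(a,\vartheta_0).
\]
The sequence $\mathsf v$ is obtained from $\mathsf x(\vartheta_0)$ through the multiplier $(|y|^d-1)/d$. Thus $\mathsf y$, $\mathsf z$, $\mathsf v$ and $\partial_\vartheta\mathsf v$ all have bounded spectral densities. By \eqref{e:iss}, their sample second moments have variances $O(a/n)$.

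Let $Z_a'\sqrt{a/n}$ be the supremum over $\vartheta$ of the distance between the sample Gram matrix of $(\mathsf y,\mathsf z,\mathsf v(\vartheta))$ and its mean. The inequality $\sup|h|\le\int_{-1}^1(|h|+|h'|)$ gives $\E Z_a'^2\le C$. The sum of $a/n$ over dyadic $a\le16\bar a$ tends to zero, so $\max_aZ_a'\sqrt{a/n}\to0$ in probability. On the event where this maximum is small, the sample variances of $\mathsf x$ and $\mathsf y$ are bounded above and below, and $|\hat\rr-\rr|\le CZ'_a\sqrt{a/n}$.

Write $\mathsf x=\mathsf y+\sqrt\lambda\,\mathsf u$, where $\mathsf u$ is a combination of $\mathsf z$ and $\mathsf v$ with coefficients in $[-1,1]$. For the population inner product,
\[
1-\rr^2=\lambda\,\frac{\det\operatorname{Gram}(\mathsf u,\mathsf y)}{\|\mathsf x\|^2\|\mathsf y\|^2},
\]
and the same identity holds for $\hat\rr$ with the sample inner product. Hence
\[
1-\rr^2\le C\lambda,\qquad |\hat\rr^2-\rr^2|\le CZ'_a\lambda\sqrt{a/n}.
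\]
If $\rr\ge1/2$, this gives the first bound in \eqref{e:rhat}, with $Z_a=CZ_a'$. If $\rr<1/2$, then $\lambda\ge c$, and the bound of the previous paragraph suffices. Together with \eqref{e:lam}, we also have $1-\rr+\xi_a\asymp\lambda$. The second part of \eqref{e:rhat} now follows from the first.

It remains to restore the truncation to $[0,n]$. The functions $\hat\psi_\vartheta$ are compactly supported and of Gevrey order $3/2$, uniformly in $\vartheta$; that is, $|\hat\psi_\vartheta^{(l)}|\le C^{l+1}(l!)^{3/2}$. Repeated integration by parts gives $|\psi_\vartheta(t)|\le Ce^{-c|t|^{2/3}}$. For all $\vartheta$ at once, truncation therefore changes a coefficient by at most
\[
C\int_{t\notin[0,n]}e^{-c|t/a-k|^{2/3}}|B(t)|\,dt,
\]
or by the corresponding sum. Since $n/a\ge(\log^2n)/16$, the mean of this variable is at most $n^Ce^{-c(\log n)^{4/3}}$. There are $O(n)$ pairs $(a,k)$, so $\hat\rr$ changes by $o_P(n^{-\varpi-1})$ uniformly. As $\lambda\sqrt{a/n}\ge n^{-\varpi-1}$, it suffices to add $1$ to $Z_a$.
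\end{proof}

We record some properties of \eqref{e:eps}. Let $\varpi'=\min(\varpi,1/2)$. The function $a^{\varpi'}R_-(a)$ is nonincreasing, while $a^{\varpi+3}R_-(a)$ and $a^{-1/2}R_+(a)$ are nondecreasing. When $n\rho^2\to\infty$, let $a_*$ be the largest $a\le\bar a$ with $R_+(a)\le R_-(a)$. Then
\begin{equation}\label{e:astar}
a_*\to\infty,\qquad R_-(a_*)\le\eps_n\le2R_-(a_*),\qquad R_+(a_*)=R_-(a_*)\ \text{ if }a_*<\bar a .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:delta}]
We work on the event \eqref{e:rhat}. For $a'\ge a_{\min}$, Chebyshev's inequality shows that, with probability at least $1-C(\log a')^{-1/3}$, we have $Z_a\le(\log a)^{2/3}$ for all dyadic $a\ge a'$. In that case
\begin{equation}\label{e:good}
|\hat\rr-\rr|\sqrt{n/a}\le C(\log a)^{2/3}\qquad\text{for all $a\ge a'$ and all $\vartheta$}.
\end{equation}

$(i)$ Take $a'=\sqrt{a_*}$. The bounds that follow hold with probability tending to one. By Theorem~\ref{t:adapt}, the diagonal exponents are estimated at a polynomial rate, so $\hat R_-/R_-\to1$ uniformly. Put
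\[
R(a,\vartheta)=R_-(a)+\lambda(a,\vartheta)/\nu(a).
\]
If $t\in(0,1]$ and $1-t+\xi_a\asymp\lambda$, then
\[
R_-(a)+(t^{-1}-t)\sqrt{a/n}\asymp R_-(a)+\lambda t^{-1}\sqrt{a/n}.
\]
To see this, treat $t\ge1/2$ and $t<1/2$ separately, and use $\xi_a\sqrt{a/n}\le R_-(a)$. Taking $t=|\rho(a)|$ gives
\[
R(a,\vartheta)\ge R(a,\vartheta_0)\asymp R_-(a)+R_+(a).
\]
By \eqref{e:good}, every admissible pair with $a\ge a'$ satisfies $|\hat\rr|\asymp|\rr|\asymp|\rho(a)|$. Taking $t=|\hat\rr|$ therefore gives $\hat R\asymp R$ on these pairs.

Let $a_1$ be the dyadic number in $(a_*/2,a_*]$. If $|\rho(a_1)|\ge1/2$, then $\nu(a_1)\ge(\log n)/2$. Otherwise $\nu(a_1)\ge c/R_+(a_1)\ge c/R_-(a_1)\ge ca_1^{\varpi'}$. In either case $(a_1,\vartheta_0)$ is admissible by \eqref{e:good}, and so $\hat\eps\le C\eps_n$.

Since $R_-(\hat a)\le2\hat\eps$, it follows that $\hat a\ge ca_*$. Hence
\[
\hat\eps\asymp R(\hat a,\hat\vartheta)\asymp\eps_n .
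\]
In particular $R_+(\hat a)\le C\eps_n$, which by \eqref{e:astar} forces $\hat a\le Ca_*$. So $\hat a$ lies in a deterministic set of bounded size, and $Z_{2^l\hat a}=O_P(1)$ for $l=0,\dots,4$.

By \eqref{e:elem}, $\lambda(2a,\vartheta)\le2\lambda(a,\vartheta)$. Thus \eqref{e:rhat} gives $\hat\rr/\rr=1+O_P(\eps_n)$ at the five points $(2^l\hat a,\hat\vartheta)$. The weights are bounded, with $\sum\hat w_l=0$ and $\sum l\hat w_l=1$. By Theorem~\ref{t:adapt},
\[
\sum_l\hat w_l2^{-l(1+\alpha_{pq})}=O(|\hat\alpha^\star_{pq}-\alpha_{pq}|)=O_P(r_n),\qquad 1\le p\le q\le2,
\]
where $r_n$ is the rate for the pair $(1,2)$. From \eqref{e:r} we obtain
\[
\hat\delta^\star-\delta=O_P\Big(\eps_n+\hat a^{-\varpi}+\iota\,r_n\max_{p,q}\hat a^{-1-\alpha_{pq}}\Big).
\]
For every $a$ we have $r_n\le a^{-\varpi}+1/\nu(a)$. Moreover $\iota a^{-1-\alpha_{pq}}\le\min(1,2\lambda)$: use \eqref{e:elem} if $|\rho(a)|\ge1/2$, and $\lambda\ge1/2$ otherwise. The last two terms are therefore at most $CR(\hat a,\hat\vartheta)\le C\eps_n$.

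$(ii)$ It suffices to show that $(\hat\delta^\star-\delta)/\hat\eps$ is tight along every sequence of processes and sample sizes tending to infinity. Passing to a subsequence, we may assume that $n\rho^2$ either diverges or is bounded. The first case is covered by $(i)$. In the second case $|\rr|\sqrt{n/a}$ is bounded. For a large constant $a'$, \eqref{e:good} then shows that no pair with $a\ge a'$ is admissible. Hence $\hat\eps\ge(a')^{-\varpi}$ with probability at least $1-C(\log a')^{-1/3}-o(1)$, while $|\hat\delta^\star-\delta|\le2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:test}]
The level is given by Theorem~\ref{t:delta}$(ii)$, and the converse by Theorem~\ref{t:lowerdelta}. Suppose that $\delta/\eps_n(\rho,0)\to\infty$. Then $\eps_n(\rho,0)\to0$, so $n\rho^2\to\infty$. By Theorem~\ref{t:delta}$(i)$, it is enough to prove that $\eps_n(\rho,\delta)=o(\delta)$.

Let $a_*^0$ be the value of $a_*$ for $(\rho,0)$, and fix $M\ge2$. For large $n$ there is $a\in[1,a_*^0]$ with $R_-(a)=\delta/M$. The monotonicity properties of $R_-$ show that $a/a_*^0\to0$ and that $a^\delta\le(2M/\delta)^{\delta/\varpi'}$ is bounded. For the parameters $(\rho,\delta)$,
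\[
R_+(a)\le a^\delta\big\{(|\rho|^{-1}-|\rho|)+2\delta\log a\big\}\sqrt{a/n}\le a^\delta\big\{\eps_n(\rho,0)+2\delta\sqrt{a/\bar a}\big\}=o(\delta).
\]
Thus $\limsup\eps_n(\rho,\delta)/\delta\le1/M$, and $M$ is arbitrary.
\end{proof}

\section{Sections \ref{s:est} and \ref{s:test}: lower bounds}\label{a:low}

As in \cite{GRS}, we compare two spectra that differ essentially at low frequencies only. The difficulty here is that the spectral matrices may be nearly singular. It suffices to take $m=2$.

\subsection{General results}
Fix finitely many observation times $t_s\in(0,n]$. Let $\mathcal U$ be the real vector space of the functions $u(x)=\sum_s\theta_s(e^{\ii t_sx}-1)$ with $\theta_s\in\R^2$. The covariance of the observations is the real bilinear form $\langle u,v\rangle_f=\int u^*fv$ on $\mathcal U$.

For an even, real symmetric matrix function $\Delta$, let $\|\Delta\|_f$ be the Frobenius norm of the form $\langle\cdot,\cdot\rangle_\Delta$ in an $f$-orthonormal basis. It does not increase when the form $\langle\cdot,\cdot\rangle_f$ increases. For the spectral densities $f$ and $f+\Delta$,
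\begin{equation}\label{e:tv}
d_{\rm TV}\le2\sup\|\Delta\|_f,
\end{equation}
where the supremum is over finite sets of observation times. Indeed, the bound is trivial if $\|\Delta\|_f>1/2$. Otherwise, in terms of the eigenvalues $\lambda_i$ of the form, the Kullback--Leibler divergence is $\frac12\sum\{\lambda_i-\log(1+\lambda_i)\}\le\frac12\|\Delta\|_f^2$, and Pinsker's inequality applies.

Recall $\Lambda$, $\chi$, $k_0$ and $f[\cdot]$ from Example~\ref{ex}, and put $\omega(y)=\min(|y|^{k_0},|y|^{-1})$. Matrix inequalities are in the sense of quadratic forms.

\begin{lemma}\label{l:hs}
Suppose that, for some $\sigma>0$, $\Omega\ge2$, $\theta>0$ and $t\ge1/n$,
\[
\Omega^{-1}\omega(nx)\Lambda(x)^2\le\sigma f(x)\le\Omega\Lambda(x)^2,\qquad
\pm\Delta(x)\le\theta\log(et/|x|)\,1_{|x|\le t}\,f(x).
\]
Then $\|\Delta\|_f^2\le C\theta^2(nt+\log^2\Omega)$.
\end{lemma}

\begin{proof}
Rescaling time and the two components, we may assume that $n=\sigma=1$. Let $\|u\|_*=\sup_x|u(x)|(1+|x|)^{-2}$. Choose a Schwartz function $F$ with $\hat F=1$ on $[0,1]$. Every $u\in\mathcal U$ satisfies $u^{(k+1)}=u^{(k)}*F'$. Hence
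\[
\|u^{(k)}\|_*\le C_1^k\|u\|_*,\qquad k\ge0 .
\]
If the supremum defining $\|u\|_*$ is attained at $x_*$, the case $k=1$ shows that $|u|\ge\frac12\|u\|_*(1+|x_*|)^2$ on an interval of fixed length around $x_*$. On half of this interval $|x|\ge c$, and there $f\ge c\Omega^{-1}(1+|x|)^{-4}I$. Therefore $\|u\|_*^2\le C\Omega\langle u,u\rangle_f$.

Let $\mathcal U_k$ consist of the $u\in\mathcal U$ whose derivatives of order at most $k$ vanish at $0$. Then $\mathcal U_0=\mathcal U$, and $\mathcal U_{k+1}$ has codimension at most $2$ in $\mathcal U_k$. Choose an $f$-orthonormal basis $(u_i)$ of $\mathcal U$ consisting of at most two vectors from each $\mathcal U_k\ominus\mathcal U_{k+1}$. Each $p_i=u_i^*fu_i$ is a probability density. By Bessel's inequality,
\begin{equation}\label{e:bessel}
\|\Delta\|_f^2\le\sum_i\int|f^{-1/2}\Delta u_i|^2\le\theta^2\sum_i\int_{|x|\le t}\log^2(et/|x|)\,p_i(x)\,dx .
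\end{equation}

Write $h=h_{\max}$ and let $u_i\in\mathcal U_k\ominus\mathcal U_{k+1}$. Taylor's formula gives
\[
|u_i(x)|\le C\sqrt\Omega\,\frac{(C_1|x|)^{k+1}}{(k+1)!}(1+|x|)^2 .
\]
Also $f\le\Omega\max(|x|^{-1-2h},1)I$. Hence, for a constant $C_2\ge1$,
\[
p_i(x)\le\begin{cases}C\Omega^2|x|^{-h},&k=0,\ |x|\le1,\\ C\Omega^2(C_2|x|/k)^{2k}|x|^{-h},&k\ge1,\ |x|\le k.\end{cases}
\]
Set $x_0=\Omega^{-4/(1-h)}$, and $x_k=k\Omega^{-1/k}/(2C_2)$ for $k\ge1$. On $|x|\le x_k$, we get $p_i(x)\le C|x|^{-(1+h)/2}$ if $k=0$, and $p_i(x)\le C4^{-k}|x|^{-h}$ if $k\ge1$. These regions contribute at most $Ct$ to the sum in \eqref{e:bessel}. Since $\int p_i=1$, the remaining regions contribute at most
\[
2\sum_{k\ge0}\log_+^2\frac{et}{x_k}\le C\big(\log(et)+\log\Omega\big)^2+2\sum_{k\ge1}\Big(\log_+\frac{2eC_2t}k+\frac{\log\Omega}k\Big)^2 .
\]
The right-hand side is at most $C(t+\log^2\Omega)$.
\end{proof}

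\subsection{The least favorable pairs}
Fix a smooth even function $\ell$ with $0\le\ell(x)\le\log_+|x|$, and $\ell(x)=\log|x|$ for $|x|\ge2$. In what follows, $b\to0$, $nb\ge1$, $\eps>0$ and $\eps\log(1/b)\to0$. Define the coherence functions
\[
\cc_1(x)=\rho|x|^{\delta+\eps}\chi(x),\qquad
\cc_2(x)=\rho b^\eps|x|^\delta\chi(x)e^{\eps\ell(x/b)},\qquad
\cc_3(x)=\rho b^\eps|x|^\delta\chi(x),
\]
and let $f_i=f[\cc_i]$. All three coherences are bounded by $1$ in absolute value. The density $f_1$ has parameters $(\rho,\delta+\eps)$, while $f_2$ and $f_3$ have parameters $(\rho b^\eps,\delta)$. Along a regular sequence, $f_1$ and $f_3$ belong to $\HH$ for large $n$.

The functions $e^{\pm\eps\ell(x/b)}-1$ vanish for $|x|\le b$. For $b\le|x|\le1$ and $l\le2$,
\begin{equation}\label{e:member}
\Big|\frac{d^l}{dx^l}\big(e^{\pm\eps\ell(x/b)}-1\big)\Big|\le C\eps\log(e|x|/b)|x|^{-l}\le C\eps b^{-\varpi}|x|^{\varpi-l}.
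\end{equation}
So $f_2$ also belongs to $\HH$ when $\eps=c_1b^\varpi$, for a small constant $c_1\in(0,1]$.

\begin{lemma}\label{l:pair}
Let $\eta=1-|\rho|b^{\delta+\eps}$ and $Q=\eps|\rho|b^\delta\sqrt{nb}/\eta$. Then $\|f_2-f_1\|_{f_1}\le CQ$. Under (D), moreover,
\[
\|f_3-f_1\|_{f_1}\le CQ+C\eps\sqrt n\,b^{-1/2-\alpha_-}.
\]
\end{lemma}

\begin{proof}
We first show that
\[
f_1\ge(1-|\cc_1|)\Lambda^2\ge f_*:=\eta(1+|x|/b)^{-1}\Lambda^2 .
\]
This is clear for $|x|\le b$ and for $|x|\ge1/2$. In between, the concavity of $v\mapsto1-|\rho|e^{-(\delta+\eps)v}$ gives $1-|\cc_1(x)|\ge\eta\log(1/|x|)/\log(1/b)$, and
\[
\frac{\log(1/b)}{\log(1/|x|)}\le1+\log_2(|x|/b)\le1+|x|/b .
\]

For $|x|\le2b$ and $i=2,3$, we have $|\cc_i-\cc_1|\le4\eps|\rho|b^\delta\log(2eb/|x|)$. Apply Lemma~\ref{l:hs} to $f_*$, with $t=2b$, $\Omega=2$ and $\theta=12\eps|\rho|b^\delta/\eta$. This gives
\[
\|(f_i-f_1)1_{|x|\le2b}\|_{f_1}\le CQ .
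\]
Since $f_2=f_1$ for $|x|\ge2b$, the first claim follows.

Under (D), every $u\in\mathcal U$ is $2\pi$-periodic, and $f_1\ge cI$ on $[\pi,3\pi]$. Hence
\[
\langle u,u\rangle_{f_1}\ge c\int u^*(f_1+1_{|x|\le1}I)u .
\]
For $|x|\le1$, the matrix $\Lambda^{-1}(f_1+I)\Lambda^{-1}$ has determinant at least $|x|^{1+\alpha_-}$ and trace at most $4$. For $|x|>1$ we have $f_1=\Lambda^2$. So, for every $t\le1$, the form of $f_1$ on $\mathcal U$ dominates that of $c\min(|x|,t)^{1+\alpha_-}\Lambda^2$.

Take $t=2^lb\le1$ with $l\ge2$. On the shell $t/2<|x|\le t$ we have $|\cc_3-\cc_1|\le\eps l$. Apply Lemma~\ref{l:hs} to the last comparison density, with $\Omega=(nt)^{k_0}$ and $\theta=C\eps l\,t^{-1-\alpha_-}$. The part of $f_3-f_1$ on the shell then has norm at most
\[
C\eps l\sqrt n\,(2^lb)^{-1/2-\alpha_-}.
\]
These shells cover $2b<|x|\le1/2$. Summing over $l$ proves the second claim.
\end{proof}

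In the next two proofs, $M\ge1$ is a large constant. We show that $d_{\rm TV}\le CM^{-1/2}+o(1)$ with $C$ independent of $M$, and then choose $M$ according to $\zeta$.

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Let $a_0=r_n^{-1/\varpi}$, so that $\nu(a_0)=a_0^\varpi$. Take $b=1/(Ma_0)$ and $\eps=c_1b^\varpi=c_1M^{-\varpi}r_n$.

Suppose first that $|\rho(a_0)|\le1/2$, so that $p\ne q$. Use the pair $f_1,f_2$. Then $\eta\ge1/2$ and
\[
Q\le2a_0^{-\varpi}\nu(a_0)M^{-1/2}=2M^{-1/2}.
\]
Lemma~\ref{l:pair} and \eqref{e:tv} give the required bound.

Suppose now that $|\rho(a_0)|>1/2$, which includes the case $p=q$. Then $a_0^{1+2\varpi}\ge n/4$. Let $f=f[\rho|x|^\delta\chi]$ if $p\ne q$, and $f=f[0]$ if $p=q$. Compare $f$ with
\[
f'(x)=(|x|/b)^\eps e^{-\eps\ell(x/b)}f(x).
\]
This lowers every exponent by $\eps$, leaves $\rho$ unchanged, and multiplies every $g_{\cdot\cdot}$ by $e^{-\eps\ell(x/b)}$. For $|x|\ge1$, this factor lies in $[0,1]$ and its first two derivatives are $O(\eps)$. Together with \eqref{e:member}, this shows that $f'$ belongs to $\HH$.

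Since $1-\chi\ge\min(|x|,1)^{k_0}$, Lemma~\ref{l:hs} applies to $f$ with $\Omega=n^{k_0}$, $t=2b$ and $\theta=\eps$. Hence
\[
\|f'-f\|_f^2\le C\eps^2(nb+\log^2n)\le C/M+o(1),
\]
and \eqref{e:tv} applies again. The last assertion of the theorem is Le Cam's two-point argument.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lowerdelta}]
Let $a_*$ be as in \eqref{e:astar} and take $b=1/(Ma_*)$. There are two cases.
\begin{itemize}
\item If $a_*^{-\varpi}\ge R_-(a_*)/2$, use the pair $f_1,f_2$ with $\eps=c_1b^\varpi$.
\item Otherwise the scheme is (D). Use the pair $f_1,f_3$ with $\eps=M^{-1}b^{1/2+\alpha_-}n^{-1/2}$. The additional term in Lemma~\ref{l:pair} is then $C/M$.
\end{itemize}
In both cases $c_M\eps_n\le\eps\le R_-(a_*)\le\eps_n$ for some $c_M>0$. Also $\eps\log(1/b)\to0$, so $\rho'=\rho b^\eps$ satisfies $\rho'/\rho\to1$.

We now bound $Q$. If $a_*<\bar a$, we use $\eta\ge1-|\rho(a_*)|$ and $R_+(a_*)=R_-(a_*)\ge\eps$, and obtain
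\[
Q\le\frac{\eps\,\nu(a_*)}{\sqrt M\,(1-|\rho(a_*)|)}\le\frac{2\eps}{\sqrt M\,R_+(a_*)}\le\frac2{\sqrt M}.
\]
If $a_*=\bar a$, then $\eta\ge1-b^\eps\ge c\,\eps\log n$ and $\sqrt{nb}=M^{-1/2}\log n$. So again $Q\le CM^{-1/2}$. Lemma~\ref{l:pair} and \eqref{e:tv} give $d_{\rm TV}\le CM^{-1/2}$.

It remains to compare the rates. Passing from $(\rho,\delta)$ to either new parameter value leaves $R_-$ unchanged and does not decrease $R_+$. It multiplies $\rho(a_*)$ by a factor in $[b^\eps,1]$. The new value of $R_+(a_*)$ is therefore at most
\[
b^{-\eps}\big\{R_+(a_*)+2\eps\log(1/b)\sqrt{a_*/n}\big\}\le C\eps_n,
\]
because $a_*\le n/\log^2n$. Hence the rate \eqref{e:eps} is of order $\eps_n(\rho,\delta)$ at both parameter values.
\end{proof}

\end{document}
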